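\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\fp}{f.p.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\title[Twenty-four crossing limit cycles]{Twenty-four crossing limit cycles in piecewise quadratic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C07, 34A36. Secondary: 34C23, 37G15}
\keywords{Piecewise quadratic system, crossing limit cycle, Hilbert number, nilpotent cusp, Melnikov function}

\begin{document}

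\begin{abstract}
Let $H^c_p(n)$ be the supremum of the number of crossing limit cycles of planar piecewise polynomial systems of degree $n$ with two zones separated by a straight line. We prove that $H^c_p(2)\ge 24$. The cycles are hyperbolic and nested, and they outnumber the $16$ essential parameters of the class. They bifurcate on both sides of a loop through two nilpotent cusps and inside its unfolding. We also show that $H^c_p(n)\le H(2n+3)$, where $H$ is the classical Hilbert number.
\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

The \emph{Hilbert number} $H(n)$ is the supremum of the number of limit cycles of planar polynomial differential systems of degree at most $n$. Already $H(2)$ is unknown; the example of Shi \cite{Shi} gives $H(2)\ge4$. The recent preprint \cite{OAI} asserts that $H(n)$ is finite for every $n$.

The same counting problem can be posed for the discontinuous vector fields
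\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}Z^+(x,y),& y>0,\\ Z^-(x,y),& y<0,\end{cases}
\end{equation}
where $Z^\pm=(X^\pm,Y^\pm)$ are polynomial of degree at most $n$ and Filippov's convention \cite{Fil} is used on $\Sigma=\{y=0\}$. A point of $\Sigma$ is a \emph{crossing point} if $Y^+Y^->0$ there. A \emph{crossing limit cycle} is an isolated periodic orbit that meets $\Sigma$, and does so only at crossing points. We write $H^c_p(n)$ for the supremum of the number of these cycles.

For $n=1$, Llibre and Ponce \cite{LP} proved that three cycles can occur, and Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} obtained a uniform upper bound. According to the preprint \cite{XY}, $H^c_p(1)=3$. Ascoli and Novaes \cite{AN} studied the growth of $H^c_p(n)$ with $n$.

For $n=2$, averaging gave $5$ cycles in \cite{LM} and $8$ in \cite{LT}. Da Cruz, Novaes and Torregrosa \cite{CNT} stated the bound $H^c_p(2)\ge16$, from a second order perturbation of an isochronous center. Later, Braun, da Cruz and Torregrosa \cite{BCT} obtained $12$ cycles of small amplitude and, as recalled in \cite{FGN}, pointed out that the count in \cite{CNT} is not valid. Fazoli, Gouveia and Novaes \cite{FGN} have recently obtained $15$ cycles from a fold--fold center. Our main result exceeds all these numbers and does not depend on any of them; see Table~\ref{ta:1}.

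\begin{thm}\label{thm:main}
There is a piecewise quadratic vector field \eqref{eq:Z} with at least $24$ nested hyperbolic crossing limit cycles. In particular, $H^c_p(2)\ge24$.
\end{thm}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Source & \cite{LM} & \cite{LT} & \cite{CNT} & \cite{BCT} & \cite{FGN} & Theorem~\ref{thm:main}\\
\hline
Cycles & $5$ & $8$ & $16$ (see above) & $12$ & $15$ & $24$\\
\hline
\end{tabular}\vspace{3mm}
\caption{Lower bounds for $H^c_p(2)$.}\label{ta:1}
\end{table}

We do not determine $H^c_p(2)$, and we do not claim that $24$ is optimal. From above we prove the following comparison.

\begin{thm}\label{thm:upper}
For every $n\ge1$, $H^c_p(n)\le H(2n+3)$.
\end{thm}

Thus $24\le H^c_p(2)\le H(7)$. Granting the main theorem of \cite{OAI}, which is not used in our proofs, all the numbers $H^c_p(n)$ are finite.

A piecewise quadratic system has $24$ coefficients. Eight of them can be normalized by an affine change of $x$ and, in each zone separately, a shear and rescalings of $y$ and of time. So a construction in which each parameter adds one cycle cannot be expected to go beyond $16$. We work instead near a periodic-orbit family that sweeps across a cusp in each zone. The bifurcation function is then defined on both sides of the cuspidal level, and its expansions on the two sides involve the same coefficients. In two steps out of three, one parameter adds two cycles.

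Cuspidal loops of smooth systems were studied by Dumortier, Roussarie and Sotomayor \cite{DRS}. The two-sided expansion of the Melnikov function, and its use to create cycles on both sides of the loop, go back to Han, Zang and Yang \cite{HZY}; see also \cite{TM}. Tuning the parameters of the unperturbed center to raise the multiplicity is also a standard device \cite{Chr,CNT}. We combine these ideas with three further ones: a small rotation of the separation line, which supplies a free cubic polynomial; a symmetry between the two zones, which cancels half of the singular terms; and an unfolding of the two cusps in which their leading contributions cancel.

Section~\ref{se:2} collects the tools. In Section~\ref{se:3} we derive the bifurcation function. In Section~\ref{se:4} we count its zeros and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:upper} is proved in Section~\ref{se:5}. The explicit computations, which are short enough to be done by hand, are in the appendix.

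\section{Preliminaries}\label{se:2}

\subsection{Midpoint functions}
Let $V$ be a quadratic vector field with an arc of orbit in $\{y\ge0\}$ from $(x_1,0)$ to $(x_2,0)$, $x_1<x_2$, that meets $\Sigma$ only at its ends, and transversally. For nearby arcs, $x_2$ is an analytic function of $x_1$ with negative derivative. Hence we can write
\[
x_1=m(r)-r,\qquad x_2=m(r)+r.
\]
The \emph{midpoint function} $m$ is analytic in $r$ and in the coefficients of $V$. Given two such fields $V_1$ and $V_2=(V_2^x,V_2^y)$, put
\begin{equation}\label{eq:glue}
Z^+=V_1,\qquad Z^-(x,y)=\big(-V_2^x(x,-y),\,V_2^y(x,-y)\big).
\end{equation}

\begin{lem}\label{le:mid}
Assume that $m_1$ and $m_2$ are defined on $n$ compact intervals with disjoint interiors, and that $m_1-m_2$ has opposite signs at the ends of each of them. Then, after an arbitrarily small horizontal translation of $V_1$, the field \eqref{eq:glue} has $n$ hyperbolic crossing limit cycles.
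\end{lem}

\begin{proof}
The arcs of $Z^-$ are the mirror images of those of $V_2$, run backwards. So each zero of $m_1-m_2$ gives a crossing periodic orbit. Its multiplier is $(m_1'+1)(m_2'-1)/((m_1'-1)(m_2'+1))$, which equals $1$ only if $m_1'=m_2'$. A translation adds a constant to $m_1$, and by Sard's theorem almost every constant makes all the zeros simple.
\end{proof}

\subsection{Sign changes}
A function \emph{has $n$ sign changes} on a set if it takes nonzero values of alternating signs at $n+1$ increasing points of that set. This property survives small changes of the values at those points. Let $\varphi$ have a constant nonzero sign on each of the half-lines $h>0$ and $h<0$. We say that $\varphi$ has \emph{type} $+$ if the two signs agree, and \emph{type} $-$ otherwise.

\begin{lem}\label{le:add}
Let $f_\xi(h)$ be continuous in $\xi$ for each $h$ in its domain. Assume that, as $h\to0^\pm$, we have $f_0\sim C\varphi$ with $C\neq0$, and $f_\xi\sim\xi\widetilde\varphi$ for each $\xi\neq0$. Suppose that $f_0$ has $n$ sign changes, adding those on $h<0$ and those on $h>0$. Then, for all small $\xi$ of a suitable sign, $f_\xi$ has $n+2$ such sign changes if $\varphi$ and $\widetilde\varphi$ have the same type, and $n+1$ otherwise. The same holds with $h\to\pm\infty$ in place of $h\to0^\pm$, counting the sign changes on the whole domain.
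\end{lem}

\begin{proof}
To the points that exhibit the sign changes of $f_0$ add, on each side, a point closer to $0$ where $f_0$ has the sign of $C\varphi$. The signs at all these points persist for small $\xi$. Choose the sign of $\xi$ so that $\xi\widetilde\varphi$ and $C\varphi$ have opposite signs for $h>0$. This gives a new sign change for $h>0$, and another one for $h<0$ if the types agree. The proof at infinity is the same.
\end{proof}

\subsection{Expansions at a cuspidal level}
For an integer $k$ put $e_k=\frac32+\frac k3$. If $3\mid k$, set $\Phi_k=0$. Otherwise set
\[
\beta_k=\frac{\Gamma(3/2)\,\Gamma(-e_k)}{\Gamma(-k/3)}\neq0,\qquad
\Phi_k(h)=\begin{cases}
\beta_k\,h^{e_k},& h>0,\\
\sqrt3\,\beta_k\,|h|^{e_k},& h<0,\ k\equiv1,2 \pmod 6,\\
-\sqrt3\,\beta_k\,|h|^{e_k},& h<0,\ k\equiv4,5 \pmod 6.
\end{cases}
\]
Then $3\Phi_k'=k\,\Phi_{k-3}$ for all $k$. The next lemma is a model case of the expansion in \cite{HZY}. Here and below, $t=g^{1/3}$ is the real cube root.

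\begin{lem}\label{le:cusp}
For $k\ge-2$ and $0<|h|<\eta$,
\[
\int_h^\eta t^k\sqrt{g-h}\,dg=\Phi_k(h)+R_k(h),\qquad
R_k(h)=\sum_{j\ge0}\binom{1/2}{j}\frac{\eta^{e_k-j}}{e_k-j}(-h)^j .
\]
Moreover, the $\beta_k$ with $k\ge-2$ are bounded.
\end{lem}

\begin{proof}
Put $a=k/3$ and let $\mathrm B$ be the Beta function. For $h>0$, write the integral of $g^a\sqrt{g-h}$ as $\int_h^\infty-\int_\eta^\infty$ when $\operatorname{Re}a<-3/2$, and continue analytically in $a$. This gives $\mathrm B(\frac32,-e_k)h^{e_k}+R_k(h)$.

For $h<0$, the interval $[h,0]$ contributes $(-1)^k\mathrm B(a+1,\frac32)|h|^{e_k}$. The interval $[0,\eta]$ contributes $\mathrm B(a+1,-e_k)|h|^{e_k}+R_k(h)$, as one sees by writing $\int_0^\infty-\int_\eta^\infty$ and continuing analytically in the exponent of $g-h$.

By the reflection formula, the coefficients of $|h|^{e_k}$ for $h>0$ and $h<0$ are
\[
-\Pi\sin\pi a\quad\text{and}\quad \Pi\big((-1)^k\cos\pi a-1\big),\qquad
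\text{where}\quad \Pi=\frac{\Gamma(3/2)\,\Gamma(a+1)}{\Gamma(a+5/2)\cos\pi a}.
\]
Both vanish if $3\mid k$. Otherwise $(-1)^k\cos\pi a=-1/2$ and $\sin\pi a=\pm\sqrt3/2$, and the statement follows.
\end{proof}

\section{Perturbation of reversible systems}\label{se:3}

Let $-\frac12<\gamma<0$, $\lambda\neq0$ and $\lambda^2\mu<1$. In each zone we start from a reversible quadratic system
\begin{equation}\label{eq:rev}
\dot u=2vw,\qquad \dot v=3(u^2-\mu)-\gamma\lambda v^2,\qquad\text{where } w=1+\lambda u.
\end{equation}
For $\mu=0$ the origin is a nilpotent cusp. In $\{w>0\}$ there is the first integral
\[
F=G(u)-w^\gamma v^2,\qquad G(u)=\delta+3\int_0^u(\sigma^2-\mu)(1+\lambda\sigma)^{\gamma-1}d\sigma ,
\]
where $\delta$ is a constant. The function $G$ maps the interval $\{w>0\}$ onto $\R$. Integrating in powers of $w$ gives $G=G^*+w^\gamma C(u)$, with $C$ a polynomial of degree two and $G^*$ a constant. They depend analytically on the parameters, and
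\begin{equation}\label{eq:Gstar}
G^*=-\frac{6}{\lambda^3\gamma(\gamma+1)(\gamma+2)}\qquad\text{when } \mu=\delta=0.
\end{equation}

Fix $\eta$ above the critical values of $G$, let $G(u_0)=\eta$, and put $w_0=1+\lambda u_0$. For $h<\eta$, let $u(h)$ be the largest root of $G=h$ and put $r=\sqrt{\eta-h}$. We call $h$ \emph{regular} unless $\mu\ge0$ and $h=G(\sqrt\mu)$. For regular $h$, the curve $v^2=w^{-\gamma}(G-h)$, $u(h)\le u\le u_0$, is an arc of orbit. It crosses the line $u=u_0$ transversally at its ends $w_0^{\gamma/2}v=\mp r$. For a polynomial $Q$ of degree at most two, define
\[
J(h)=\int_{u(h)}^{u_0}Q(u)\,w^{\gamma/2-2}\sqrt{G(u)-h}\,du .
\]
At regular levels, $J(h)$ is continuous in the parameters.

Now take two sets of data $(\lambda_i,\mu_i,\delta_i,Q_i)$, $i=1,2$, with common $\gamma$ and $\eta$, and a polynomial $P$ of degree at most three. The \emph{bifurcation function} is
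\begin{equation}\label{eq:M}
M(h)=J_1(h)+J_2(h)+\sqrt{\eta-h}\;P(h).
\end{equation}

\begin{prop}\label{pr:real}
Assume that $G_1^*\neq G_2^*$. Consider $n$ compact intervals in $(-\infty,\eta)$ with disjoint interiors, made of levels that are regular for both systems. If $M$ has opposite signs at the ends of each interval, then some piecewise quadratic system has $n$ nested hyperbolic crossing limit cycles.
\end{prop}

To prove it we perturb \eqref{eq:rev} and rotate the line $u=u_0$. Let $V$ be the quadratic field
\[
\dot u=2vw+\e q_0,\qquad \dot v=3(u^2-\mu)-\gamma\lambda v^2+\e(q_1+q_2u)v,
\]
written in the affine coordinates $x=w_0^{\gamma/2}v$, $y=u_0+\nu v-u$. For small $(\nu,\e)$, it has a midpoint function $m(r;\nu,\e)$ on any given compact set of regular levels, and $m(r;0,0)=0$.

\begin{lem}\label{le:first}
Given $Q$, one can choose $q_0,q_1,q_2$ so that $\p_\e m(r;0,0)=J(h)/(2r)+K$, where $K$ does not depend on $r$.
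\end{lem}

\begin{proof}
Let $\nu=0$. On $\Sigma$ we have $F=\eta-x^2$, so the increment of $F$ along an arc is $-4mr$. Up to $O(\e^2)$, this increment is $\e$ times the following integral over the unperturbed arc:
\[
\int w^{\gamma-1}\big(q_0\,dv-(q_1+q_2u)v\,du\big)=2q_0w_0^{\gamma/2-1}r-\int Q\,w^{\gamma-2}v\,du=2q_0w_0^{\gamma/2-1}r-2J(h).
\]
Here $Q=(\gamma-1)\lambda q_0+(q_1+q_2u)w$. Every polynomial of degree at most two has this form.
\end{proof}

The next lemma shows that the rotation supplies the polynomial $P$.

\begin{lem}\label{le:tilt}
Assume that $G_1^*\neq G_2^*$, and let $P_1,P_2,P_3$ be real numbers with $P_3\neq0$. There are a constant $\varkappa\neq0$ and, for small $\tau$, slopes $\nu_1,\nu_2=O(\tau)$ and an exponent $\gamma_1=\gamma+O(\tau^2)$ with the following property. If $\gamma$ is replaced by $\gamma_1$ in the first system, then, after horizontal translations and uniformly on compact sets of regular levels,
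\[
m_1(r;\nu_1,0)-m_2(r;\nu_2,0)=\varkappa\tau^7\big(P_1r^2+P_2r^4+P_3r^6\big)+O(\tau^8).
\]
\end{lem}

\begin{proof}
Consider first one system, with $\e=0$, and put $D=\eta-G^*$ and $\tau_0=\lambda\nu w_0^{-1-\gamma/2}$. On $\Sigma$,
\[
F-G^*=(1+\tau_0x)^\gamma\big(D+C_1\tau_0x+C_2\tau_0^2x^2-x^2\big),
\]
where $C_1,C_2$ do not depend on $\tau_0$. After completing the square and translating $x$, this is a constant multiple of $(1+\tau_1x)^\gamma(D_1-x^2)$, with $\tau_1=\tau_0+O(\tau_0^3)$ and $D_1=D+O(\tau_0^2)$. Its derivative is
\[
(1+\tau_1x)^{\gamma-1}\big(\gamma\tau_1D_1-2x-(\gamma+2)\tau_1x^2\big),
\]
which vanishes at a point $x_*=\frac12\gamma D\tau_1+O(\tau_1^3)$. Translate $x_*$ to the origin. The derivative becomes a constant multiple of $x(1+\tau x)^{\gamma-1}(1+p\tau x)$, where $\tau=\tau_1/(1+\tau_1x_*)$ and
\begin{equation}\label{eq:p}
p=\Big(1+\frac\gamma2\Big)\frac{1+\tau_1x_*}{1+(\gamma+2)\tau_1x_*}=1+\frac\gamma2-\frac{\gamma(\gamma+1)(\gamma+2)}4D\tau^2+O(\tau^3).
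\end{equation}
All remainders are analytic in the parameters, and we can use $\tau$ as a parameter instead of $\nu$. Since $F$ has the same value at both ends of an arc,
\begin{equation}\label{eq:mid}
\int_{m-r}^{m+r}x(1+\tau x)^{\gamma-1}(1+p\tau x)\,dx=0 .
\end{equation}
By the implicit function theorem and scaling, $m=\sum_{j\ge1}I_j(p,\gamma)\,\tau^{2j-1}r^{2j}$, and the series converges for small $|\tau r|$.

Now use the parameters $(\tau,\gamma)$ in the second system, and $(\tau(1+\tau^2\zeta_1),\gamma+\tau^2\zeta_2)$ in the first one. By \eqref{eq:p}, the two values of $p$ differ by $\tau^2(\zeta_2/2+\omega)+O(\tau^3)$, where
\[
\omega=\tfrac14\gamma(\gamma+1)(\gamma+2)(G_1^*-G_2^*)\neq0 .
\]
Therefore
\[
m_1-m_2=\sum_{j=1}^3\tau^{2j+1}\big(L_j(\zeta)+O(\tau)\big)r^{2j}+O(\tau^9),
\]
with
\begin{equation}\label{eq:L}
L_j(\zeta)=(2j-1)I_j\,\zeta_1+\zeta_2\,\p_\gamma I_j+(\zeta_2/2+\omega)\,\p_pI_j\qquad\text{at } p=1+\gamma/2 .
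\end{equation}
By Lemma~\ref{le:A1}, the affine map $(L_1,L_2)$ is invertible, and $L_3\neq0$ at its zero $\zeta^*$. Put $\varkappa=L_3(\zeta^*)/P_3$. The implicit function theorem gives $\zeta=\zeta^*+O(\tau)$ solving
\[
L_1(\zeta)+O(\tau)=\varkappa\tau^4P_1,\qquad L_2(\zeta)+O(\tau)=\varkappa\tau^2P_2,
\]
and this is the required choice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:real}]
Write $\frac12P(\eta-r^2)=P_0+P_1r^2+P_2r^4+P_3r^6$. After a small change of $P$ we may assume that $P_3\neq0$. Apply Lemma~\ref{le:first} with $Q_1$ to the first system and with $-Q_2$ to the second. Choose $\nu_1,\nu_2,\gamma_1$ by Lemma~\ref{le:tilt}, and take $\e=\varkappa\tau^7$. By analytic dependence on the parameters,
\[
m_i(r;\nu_i,\e)=m_i(r;\nu_i,0)+\e\big(\p_\e m_i(r;0,0)+o(1)\big)\qquad\text{as }\tau\to0,
\]
where the derivative is taken at the exponent $\gamma$. Translate $V_1$ by $\e(P_0-K_1+K_2)$. Then $(m_1-m_2)/\e\to M(h)/(2r)$ uniformly on the $n$ intervals, and Lemma~\ref{le:mid} applies for small $\tau\neq0$. The cycles are nested because $m_1,m_2\to0$, while their values of $r$ stay apart.
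\end{proof}

\section{Zeros of the bifurcation function}\label{se:4}

We first obtain $11$ sign changes of $M$ with both cusps present. Then we obtain $13$ sign changes for a model of the unfolding of the cusps. Putting the two together produces one more, and at most one of the $25$ is lost at a saddle level.

\subsection{Outside the cuspidal level}
Let $\mu=\delta=0$. The substitution $g=G(u)$, for which $t=g^{1/3}=u+O(u^2)$, gives
\[
J(h)=\int_h^\eta\Psi(t)\sqrt{g-h}\,dg,\qquad \Psi=\frac{Q(u)\,w^{-1-\gamma/2}}{3u^2}.
\]
Put $\gamma=2\kappa-1$. For $\lambda=2$ and $w=e^{2z}$ we have
\begin{equation}\label{eq:tz}
t^3=3\int_0^ze^{4\kappa\sigma}\sinh^2\sigma\,d\sigma ,
\end{equation}
and the choices $Q=3uw$ and $Q=3u^2$ give, respectively, the functions
\begin{equation}\label{eq:WE}
W(t)=\frac{e^{-2\kappa z}}{\sinh z}=\frac1t+\sum_{k\ge0}W_kt^k,\qquad E(t)=e^{-(2\kappa+1)z}=\sum_{k\ge0}E_kt^k .
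\end{equation}
For $\lambda=2s$, the choices $Q=3uw/s$ and $Q=3u^2$ give $W(st)$ and $E(st)$. So, with $\lambda_1=2s$ and $\lambda_2=-2$, the sum $J_1+J_2$ can be given the density
\begin{equation}\label{eq:Psi}
\Psi(t)=A\big(W(st)-B_1E(st)\big)+W(-t)-B_2E(-t)=\sum_{k\ge-1}\psi_kt^k .
\end{equation}
For this choice, $Q_1=3(1+\psi_{-1})u+O(u^2)$ and $Q_2=-3u+O(u^2)$.

\begin{lem}\label{le:base}
There is a value of $(A,s,B_1,B_2,\kappa)$, with $A=s=1$ and $0.328<\kappa<0.329$, at which:
\begin{enumerate}[(i)]
\item $\Psi=\psi_0+\psi_6t^6+\psi_Nt^N+O(t^{N+2})$, for some even $N\ge8$ with $\psi_N\neq0$;
\item $(\psi_{-1},\psi_1,\psi_2,\psi_4,\psi_5)$ are local coordinates on the parameter space.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\kappa=\kappa_*$ and $B_1=B_2=B_*>0$ from Lemma~\ref{le:A2}, and write $\Theta=W-B_*E=\sum\theta_kt^k$. Then $\theta_2=\theta_4=0$, and $\Psi(t)=\Theta(t)+\Theta(-t)$ is even, with $\psi_2=\psi_4=0$.

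As $0<\kappa<1/2$, \eqref{eq:tz} defines an analytic diffeomorphism $z\mapsto t$ of $\R$, so $\Psi$ is analytic on $\R$. We have $\Theta\to0$ as $t\to+\infty$. As $t\to-\infty$, $\Theta$ is asymptotic to a nonzero multiple of $|t|^{3(2\kappa+1)/(2-4\kappa)}$. This exponent exceeds $6$ because $\kappa>0.3$. Hence $\Psi$ is not a polynomial of degree at most $6$, and (i) follows.

The derivatives of $\Psi$ along $\p_A$, $\p_s$ and $\p_{B_1}-\p_{B_2}$ are $\Theta$, $t\Theta'$ and $E(-t)-E(t)$. Their coefficients of $t^2$ and $t^4$ vanish. The derivatives along $\p_{B_1}+\p_{B_2}$ and $\p_\kappa$ are even functions. So the Jacobian matrix splits into a block for $(\psi_{-1},\psi_1,\psi_5)$ and a block for $(\psi_2,\psi_4)$. Their determinants are
\[
\begin{vmatrix}1&-1&0\\ \theta_1&\theta_1&-2E_1\\ \theta_5&5\theta_5&-2E_5\end{vmatrix}=-4(\theta_1E_5-3\theta_5E_1)
\qquad\text{and}\qquad
4\,\frac{d}{d\kappa}(W_2E_4-W_4E_2),
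\]
where we used $W_k=B_*E_k$ for $k=2,4$. Both are nonzero by Lemma~\ref{le:A2}.
\end{proof}

\begin{prop}\label{pr:outer}
There are $\eta>0$ and functions $M_b$ of the form \eqref{eq:M}, with $\mu_i=\delta_i=0$ and with data depending continuously on a small parameter $b$, such that:
\begin{enumerate}[(i)]
\item $\lambda_1>0>\lambda_2$, $Q_1=3(1+b)u+O(u^2)$ and $Q_2=-3u+O(u^2)$;
\item $M_b(0)=M_b'(0)=0$;
\item $M_0$ has $11$ sign changes, adding those on $(-\infty,0)$ and on $(0,\eta)$, and it has the same nonzero sign on both sides of a punctured neighborhood of $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider \eqref{eq:Psi} near the parameter value of Lemma~\ref{le:base}. There $t\Psi$ is analytic in a fixed disc. For small $\eta$, Lemma~\ref{le:cusp} gives the convergent expansion
\begin{equation}\label{eq:exp}
M(h)=\sum_{k\ge-1}\psi_k\Phi_k(h)+\sum_{j\ge0}c_jh^j,\qquad 0<|h|<\eta .
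\end{equation}
The map $P\mapsto(c_0,c_1,c_2,c_3)$ is an affine bijection. Hence $\psi_{-1},\psi_1,\psi_2,\psi_4,\psi_5$ and $c_0,\dots,c_3$ are independent parameters. We begin with all of them equal to zero.

The part $\psi_0+\psi_6g^2$ of $\Psi$ contributes to $M$ the product of $r$ and a cubic polynomial in $h$. Therefore $M=r(\CN-T)$, where
\[
\CN(h)=\frac1r\int_h^\eta(\Psi-\psi_0-\psi_6t^6)\sqrt{g-h}\,dg
\]
and $T$ is the cubic Taylor polynomial of $\CN$ at $0$. By Lemma~\ref{le:cusp}, $\CN$ is of class $C^4$ near $0$, because $e_N>4$. Put $a=N/3\ge8/3$. As $\eta\to0$, the function $\CN(\eta h)/(\psi_N\eta^{a+1})$ tends to
\[
\CN_a(h)=(1-h)\int_0^1|\sigma+(1-\sigma)h|^a\sqrt\sigma\,d\sigma .
\]
The convergence holds for each $h<1$ and, by the formula for $R_k$, also for the first four derivatives at $0$. Since $a>5/2$, we can differentiate four times under the integral sign from the right:
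\begin{align*}
\CN_a^{(4)}(0)&=a(a-1)(a-2)\big[(a-3)\,\mathrm B(a-\tfrac52,5)-4\,\mathrm B(a-\tfrac32,4)\big]\\
&=-\tfrac12a(a-1)(a-2)\,\mathrm B(a-\tfrac52,5)<0 .
\end{align*}
On the other hand, as $h\to-\infty$, $\CN_a$ is positive and of order $|h|^{a+1}$, so it dominates every cubic polynomial. Thus we can fix $\eta$ so small that $M\sim c_4h^4$ at $0$ with $c_4\psi_N<0$, while $\psi_NM>0$ at some negative level. This is one sign change on $h<0$.

Now we apply Lemma~\ref{le:add} six times. At each step one parameter is moved away from zero and the other ones are kept fixed. By \eqref{eq:exp}, the successive leading terms at $h=0$ are as follows.
\[
\begin{array}{l|ccccccc}
\text{parameter}& &\psi_5&c_3&\psi_4&\psi_2&c_2&\psi_1\\
\text{leading term}&h^4&\Phi_5&h^3&\Phi_4&\Phi_2&h^2&\Phi_1\\
\text{exponent}&4&19/6&3&17/6&13/6&2&11/6\\
\text{type}&+&-&-&-&+&+&+\\
\hline
\text{sign changes}&1&2&4&6&7&9&11
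\end{array}
\]
The last function is $M_0$, and it satisfies (iii) because $\Phi_1$ has type $+$. We obtain $M_b$ by setting $\psi_{-1}=b$. Property (ii) holds because $c_0=c_1=0$ and $e_{-1}=7/6>1$.
\end{proof}

\subsection{The unfolding of the cusps}
Let $\CG(u)=u^3-3\mu u+\delta$, and let $u(h)$ now be the largest real root of $\CG=h$. For a polynomial $\ell$, put
\[
\CJ[\ell;\mu,\delta](h)=3\,\fp\int_{u(h)}^\infty\ell(u)\sqrt{\CG(u)-h}\,du .
\]
The finite part is the constant term in the expansion of $\int_{u(h)}^L$ as $L\to\infty$; all the other terms are odd powers of $L^{1/2}$. This function is analytic in $(h,\mu,\delta)$, except where $\mu\ge0$ and $h=\CG(\sqrt\mu)$.

Lemma~\ref{le:cusp} gives $\CJ[u^k;0,0]=\Phi_{k-2}$. Also, $\p_\mu\CJ[\ell]=3\,\p_h\CJ[u\ell]$. So the Taylor series in $\mu$ is
\[
\CJ[u^k;\mu,\delta](h)=\sum_{j\ge0}\frac{(3\mu)^j}{j!}\,\Phi^{(j)}_{k+j-2}(h-\delta).
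\]
By scaling, it converges for large $|h|$ and is an expansion as $h\to\pm\infty$. Using $3\Phi_k'=k\Phi_{k-3}$, we obtain
\begin{equation}\label{eq:inf}
\begin{aligned}
\CJ[1;\mu,\delta]&=\Phi_{-2}-\mu\Phi_{-4}+\tfrac23\delta\Phi_{-5}-\tfrac43\mu\delta\Phi_{-7}+O(|h|^{-7/6}),\\
\CJ[u;\mu,\delta]&=\Phi_{-1}+\tfrac13\delta\Phi_{-4}-\mu^2\Phi_{-5}+\big(\tfrac43\mu^3+\tfrac29\delta^2\big)\Phi_{-7}+O(|h|^{-7/6}).
\end{aligned}
\end{equation}
Our model is
\begin{equation}\label{eq:model}
\CM(h)=\CJ[(1+b)u+\alpha+b_0;1,0](h)-\CJ[u+\alpha;\mu,\delta](h)+d_0+d_1h .
\end{equation}
For $\mu<0$ it is analytic except at $h=-2$, which is the saddle level of $u^3-3u-v^2$.

\begin{prop}\label{pr:inner}
There are $\alpha,\delta,b_0,d_0,d_1$ and $\mu<0$ such that, for all small $b$ of a suitable sign, $\CM$ has $13$ sign changes on $\R\setminus\{-2\}$.
\end{prop}

\begin{proof}
First let $b=b_0=d_0=d_1=0$. By \eqref{eq:inf},
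\[
\CM=\chi_4\Phi_{-4}+\chi_5\Phi_{-5}+\chi_7\Phi_{-7}+O(|h|^{-7/6}),
\]
with
\[
\chi_4=\alpha(\mu-1)-\tfrac13\delta,\quad \chi_5=\mu^2-1-\tfrac23\alpha\delta,\quad \chi_7=\tfrac43(1-\mu^3+\alpha\mu\delta)-\tfrac29\delta^2 .
\]
For $|\alpha|\le1/\sqrt2$, choose
\begin{equation}\label{eq:curve}
\mu=2\alpha^2-1,\qquad\delta=-6\alpha(1-\alpha^2).
\end{equation}
Substitution gives
\[
\chi_4=\chi_5=0,\qquad \chi_7=\tfrac83(1-\alpha^2)^3>0,\qquad \frac{\p(\chi_4,\chi_5)}{\p(\mu,\delta)}=-\tfrac23(1-\alpha^2)\neq0 .
\]
Since $\beta_{-7}>0$ and $\Phi_{-7}$ has type $-$, $\CM$ is negative near $-\infty$ and positive near $+\infty$.

We claim that $\CM$ has three sign changes for some $\alpha$ with $|\alpha|<1/\sqrt2$. Let $\Lambda(\alpha)$ be the limit of $\CM(h)$ as $h\uparrow-2$, with $\mu,\delta$ given by \eqref{eq:curve}. By Lemma~\ref{le:A3}, $\Lambda$ is continuous and $\Lambda(-1/\sqrt2)<0<\Lambda(1/\sqrt2)$. Let $\alpha_0$ be its smallest zero, and take $\alpha=\alpha_0$. We have $u^3-3u+2=(u-1)^2(u+2)$, and $u+\alpha_0>0$ at $u=1$. Hence
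\[
\frac{d}{dh}\CJ[u+\alpha_0;1,0](h)=-\frac32\,\fp\int_{u(h)}^\infty\frac{(u+\alpha_0)\,du}{\sqrt{u^3-3u-h}}\longrightarrow-\infty\qquad\text{as } h\uparrow-2 .
\]
The second term of \eqref{eq:model} is analytic at $h=-2$, because $\mu<0$. So $\CM(h_1)>0$ for some $h_1<-2$. For $\alpha$ slightly smaller than $\alpha_0$ this inequality persists, and $\Lambda(\alpha)<0$. Then $\CM$ is negative near $-\infty$, positive at $h_1$, negative just to the left of $-2$, and positive near $+\infty$. This proves the claim.

Fix this $\alpha$ and use $(\chi_4,\chi_5)$ as local coordinates in place of $(\mu,\delta)$, keeping $\mu<0$. We apply Lemma~\ref{le:add} six times at infinity. By \eqref{eq:inf}, the successive leading terms are as follows.
\[
\begin{array}{l|ccccccc}
\text{parameter}& &\chi_5&d_0&\chi_4&b_0&d_1&b\\
\text{leading term}&\Phi_{-7}&\Phi_{-5}&1&\Phi_{-4}&\Phi_{-2}&h&\Phi_{-1}\\
\text{exponent}&-5/6&-1/6&0&1/6&5/6&1&7/6\\
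\text{type}&-&+&+&+&-&-&-\\
\hline
\text{sign changes}&3&4&6&8&9&11&13
\end{array}
\]
The last step works for all small $b$ of one sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{pr:outer}(iii), there is a finite set $S\subset(-\infty,\eta)\setminus\{0\}$ with two properties. First, $M_0$ exhibits $11$ sign changes on $S$, none of them across $0$. Second, $M_0$ has the same sign at the largest negative point and at the smallest positive point of $S$. Fix $b$ so small, and of such a sign, that $M_b$ has the signs of $M_0$ on $S$ and Proposition~\ref{pr:inner} applies. Let $S'\subset\R\setminus\{-2\}$ be a set of $14$ points at which $\CM$ alternates in sign.

For small $\rho>0$, define $M^\rho$ by keeping the data $\gamma,\lambda_1,\lambda_2,\eta,P$ of $M_b$ and taking
\[
(\mu_1,\delta_1)=(\rho^2,0),\quad(\mu_2,\delta_2)=(\rho^2\mu,\rho^3\delta),\quad
Q_1^\rho=Q_1+3\rho(\alpha+b_0),\quad Q_2^\rho=Q_2-3\rho\alpha .
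\]
Then $M^\rho\to M_b$ on $S$ as $\rho\to0$. We claim that, for $h\in S'$,
\begin{equation}\label{eq:blow}
M^\rho(\rho^3h)=A_0(\rho)+A_1(\rho)\rho^3h+\rho^{7/2}\big(\CM(h)+o(1)\big),\qquad A_0(\rho),A_1(\rho)\to0 .
\end{equation}

Indeed, $\rho^{-3}G_i(\rho u)$ and $\rho^{-1}Q_i^\rho(\rho u)$ converge, uniformly on compact subsets of $\mathbb C$, to the cubics and to $\pm3$ times the linear factors that appear in \eqref{eq:model}. Fix a large $L$. The part $u\le L\rho$ of $\rho^{-7/2}J_i(\rho^3h)$ converges to the corresponding part of the model integral, because $h\ne-2$ and $\mu<0$. For $L\rho\le u\le u_0$ we have $G_i\ge cu^3$ with $c>0$ and $Q_i^\rho=O(u)$, uniformly in $\rho$. Thus
\[
\sqrt{G_i-\rho^3h}=\sqrt{G_i}-\frac{\rho^3h}{2\sqrt{G_i}}+O(\rho^6u^{-9/2}).
\]
The first two terms contribute an affine function of $\rho^3h$. By dominated convergence, its coefficients tend to
\[
\int_0^{u_0}Q_iw^{\gamma/2-2}G_i^{1/2}\,du\qquad\text{and}\qquad-\frac12\int_0^{u_0}Q_iw^{\gamma/2-2}G_i^{-1/2}\,du,
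\]
computed at $\rho=0$. By Lemma~\ref{le:cusp}, these are the value and the derivative at $0$ of the function $J_i$ of $M_b$. In the variable $u/\rho$, the remainder contributes $\rho^{7/2}$ times the integral of a function that is $O((u/\rho)^{-7/2})$. By dominated convergence again, this integral tends to the tail of the model integral, up to an affine function of $h$. Finally, $\sqrt{\eta-\rho^3h}\,P(\rho^3h)$ is affine in $\rho^3h$ up to $O(\rho^6)$.

Affine functions of $h$ multiplied by $\rho^{7/2}$ change $A_0$ by $O(\rho^{7/2})$ and $A_1$ by $O(\rho^{1/2})$. So \eqref{eq:blow} holds with $A_0\to M_b(0)$ and $A_1\to M_b'(0)$, and both limits are zero. This proves the claim.

Subtract from $P$ the polynomial $\widetilde P$ of degree at most one such that $\sqrt{\eta-h}\,\widetilde P(h)=A_0+A_1h+O(h^2)$. Its coefficients tend to zero. Hence, for small $\rho$, the resulting function $M$ has the signs of $M_b$ on $S$ and the signs of $\CM$ on $\rho^3S'$.

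The set $\rho^3S'$ lies between the two points of $S$ closest to $0$ on either side. The signs of $M$ at these two points agree, whereas its signs at the first and last points of $\rho^3S'$ are opposite. Therefore $M$ has
\[
11+13+1=25
\]
sign changes on $S\cup\rho^3S'$. The second system has only regular levels, since $\mu_2<0$. The first one has a single nonregular level, $G_1(\rho)=\rho^3(-2+o(1))$, which is not in $S\cup\rho^3S'$. So at least $24$ of the $25$ intervals consist of regular levels. Moreover, $G_1^*\neq G_2^*$ for small $\rho$, by \eqref{eq:Gstar} and $\lambda_1\lambda_2<0$, and $\gamma=2\kappa-1$ lies in $(-\frac12,0)$. Proposition~\ref{pr:real} now gives $24$ nested hyperbolic crossing limit cycles. \qed

\section{Comparison with the classical Hilbert number}\label{se:5}

The first step of the next proof is the translation argument of \cite{AN}. The second is a regularization in the spirit of \cite{ST}, with a transition function that can be parametrized rationally.

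\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider $N$ crossing limit cycles of a field \eqref{eq:Z} of degree at most $n$. The return map of each one is a composition of analytic half-return maps with negative derivatives, alternately from the upper and the lower zone. Translating $Z^+$ horizontally by $b$ replaces an upper map $\phi(x)$ by $\phi(x-b)+b$, whose derivative in $b$ is $1-\phi'>0$. The contributions of the upper arcs to the $b$-derivative of the return map all have the same sign, so this derivative is nonzero. Thus, for small $b\neq0$, a cycle of odd multiplicity yields one hyperbolic cycle, and a cycle of even multiplicity yields two for one sign of $b$. Choosing the sign that splits at least half of the even cycles, we may assume that $Z$ has $N$ hyperbolic crossing limit cycles.

For $\e>0$, the formula $y=\e(s-1/s)$ defines an analytic diffeomorphism between $s>0$ and $y\in\R$. Consider the analytic field $Z_\e=(sZ^++Z^-)/(1+s)$. As $\e\to0$, it converges to $Z^\pm$ uniformly on compact subsets of $\{\pm y>0\}$. Near a crossing point it is bounded, and its second component is bounded away from zero, being a convex combination of $Y^+$ and $Y^-$. Hence the time needed to cross a thin strip around $\Sigma$ is of the order of its width, uniformly in $\e$.

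It follows that, on a small section to each cycle, taken away from $\Sigma$, the return map of $Z_\e$ converges uniformly to that of $Z$. For small $\e$ its displacement function is analytic and changes sign. So $Z_\e$ has $N$ limit cycles. In the coordinates $(x,s)$, and after multiplication by the positive factor $s^n(1+s)(1+s^2)$, the field $Z_\e$ becomes
\[
\dot x=(1+s^2)\,s^n(sX^++X^-),\qquad \dot s=\e^{-1}s^{n+2}(sY^++Y^-),
\]
with $X^\pm,Y^\pm$ evaluated at $(x,\e(s-1/s))$. This system is polynomial of degree at most $2n+3$. Therefore $N\le H(2n+3)$.
\end{proof}

\section{Appendix: Explicit computations}\label{se:6}

\begin{lem}\label{le:A1}
For $-\frac12<\gamma<0$, the affine map $(L_1,L_2)$ defined in \eqref{eq:L} is invertible. At its zero,
\[
L_3=-\frac{\omega}{6300}(\gamma-1)(5\gamma+4)(5\gamma+6)(5\gamma+8).
\]
\end{lem}

\begin{proof}
Take $\tau=1$ in \eqref{eq:mid} and write the integrand as $f(x)=x+a_1x^2+a_2x^3+\cdots$. The equation reads $\sum_{j\ge0}f^{(2j)}(m)\,r^{2j}/(2j+1)!=0$. The coefficients of $r^2$, $r^4$ and $r^6$ give
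\begin{gather*}
I_1=-a_1/3,\qquad I_2=-a_1I_1^2-a_2I_1-a_3/5,\\
I_3=-2a_1I_1I_2-a_2(I_1^3+I_2)-2a_3I_1^2-a_4I_1-a_5/7 .
\end{gather*}
We have $\log(f/x)=\sum_{k\ge1}(-1)^{k-1}\sigma_kx^k/k$, with $\sigma_k=\gamma-1+p^k$. By Newton's identities,
\begin{gather*}
I_1=-\frac{\sigma_1}3,\qquad I_2=\frac{\sigma_1^3}{45}-\frac{\sigma_1\sigma_2+\sigma_3}{15},\\
945\,I_3=-2\sigma_1^5+20\sigma_1^3\sigma_2-9\sigma_1\sigma_2^2+2\sigma_1^2\sigma_3-9\sigma_2\sigma_3-45\sigma_1\sigma_4-27\sigma_5 .
\end{gather*}
On $p=1+\gamma/2$ we get $I_1=-\gamma/2$ and $I_2=\gamma^3/24-\gamma^2/4-\gamma/6$. With primes denoting total derivatives in $\gamma$, the linear part of $(L_1,L_2)$ has determinant
\[
I_1I_2'-3I_2I_1'=-\gamma(3\gamma+4)/24\neq0 .
\]

By weighted homogeneity, $L_j$ is the derivative of $I_j$ in the direction
\[
\dot\sigma_k=k\sigma_k\zeta_1+\zeta_2+kp^{k-1}(\zeta_2/2+\omega).
\]
By linearity we may take $\omega=5$. For $\zeta_1=-2(3\gamma+2)/(3\gamma)$ and $\zeta_2=2(\gamma-1)$,
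\[
(\dot\sigma_1,\dots,\dot\sigma_5)=\tfrac23(\gamma-1)\big(0,\ -1,\ \tfrac32\gamma,\ \gamma^2+6\gamma+3,\ \tfrac58\gamma^3+5\gamma^2+15\gamma+8\big).
\]
Since $\sigma_1=3\gamma/2$, this gives $L_1=L_2=0$ and
\begin{align*}
945\,L_3&=(20\sigma_1^3-18\sigma_1\sigma_2-9\sigma_3)\dot\sigma_2+(2\sigma_1^2-9\sigma_2)\dot\sigma_3-45\sigma_1\dot\sigma_4-27\dot\sigma_5\\
&=-\tfrac34(\gamma-1)(5\gamma+4)(5\gamma+6)(5\gamma+8).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{le:A2}
The polynomial $W_2E_4-W_4E_2$ in $\kappa$ has a simple zero $\kappa_*\in(0.328,0.329)$. At this zero, $B_*=W_2/E_2$ is positive, and the numbers $\theta_k=W_k-B_*E_k$ satisfy $\theta_2=\theta_4=0$ and $\theta_1E_5\neq3\theta_5E_1$.
\end{lem}

\begin{proof}
Put $U=1/W=e^{2\kappa z}\sinh z$ and $U_z=dU/dz$. From \eqref{eq:tz} and \eqref{eq:WE} we get $dz/dt=t^2W^2$ and
\[
\frac{d(U^3)}{dt}=3t^2U_z,\qquad\frac{dU_z}{dt}=4\kappa\frac{dU}{dt}-(4\kappa^2-1)t^2W,\qquad\frac{dE}{dt}=-(2\kappa+1)t^2W^2E,
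\]
with $U=t+O(t^2)$ and $U_z=E=1$ at $t=0$. These equations determine the series recursively:
\begin{align*}
\frac Ut=1&+\kappa t+\frac{1-6\kappa^2}{10}t^2+\frac{\kappa(62\kappa^2-17)}{90}t^3-\frac{12256\kappa^4-4552\kappa^2+171}{12600}t^4\\
&+\frac{\kappa(2136\kappa^4-992\kappa^2+81)}{1400}t^5\\
&-\frac{192928\kappa^6-107104\kappa^4+13614\kappa^2-213}{75600}t^6+O(t^7).
\end{align*}
The coefficients that we need are
\begin{align*}
W_1&=(16\kappa^2-1)/10,\qquad W_2=\kappa(7-52\kappa^2)/18,\\
W_4&=-\kappa(3904\kappa^4-1124\kappa^2+55)/360,\\
W_5&=(24692672\kappa^6-9052576\kappa^4+739436\kappa^2-7407)/1134000,\\
E_1&=-(2\kappa+1),\qquad E_2=(2\kappa+1)(4\kappa+1)/2,\\
E_4&=(2\kappa+1)(3016\kappa^3+1584\kappa^2+134\kappa-9)/360,\\
E_5&=-(2\kappa+1)(219584\kappa^4+134960\kappa^3+12112\kappa^2-2660\kappa-171)/12600 .
\end{align*}
(As a check, for $\kappa=1$ one has $W=t^{-1}(1+2t)^{-1/2}$ and $E=(1+2t)^{-3/2}$.) It follows that
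\[
W_2E_4-W_4E_2=-\frac{\kappa(2\kappa+1)}{3240}\big(8144\kappa^5+23616\kappa^4+13160\kappa^3-720\kappa^2-1459\kappa-216\big).
\]
By Descartes' rule, the quintic factor has exactly one positive root $\kappa_*$, and it is simple. The quintic is less than $-3$ at $0.328$ and greater than $2$ at $0.329$. Bounding each monomial on $[0.328,0.329]$ gives
\begin{gather*}
W_1>0.072,\qquad 0.024<W_2<0.026,\qquad W_5<0,\\
-1.66<E_1<-1.65,\qquad 1.91<E_2<1.93,\qquad-1.01<E_5<-0.99 .
\end{gather*}
Hence $0.012<B_*<0.014$, $\theta_1>0.09$ and $\theta_5<0.015$. Therefore $\theta_1E_5<-0.089$, while $3\theta_5E_1>-0.075$.
\end{proof}

\begin{lem}\label{le:A3}
The function $\Lambda$ in the proof of Proposition~\ref{pr:inner} is continuous for $|\alpha|\le1/\sqrt2$, and $\Lambda(-1/\sqrt2)<0<\Lambda(1/\sqrt2)$.
\end{lem}

\begin{proof}
As $h\uparrow-2$, the first term of \eqref{eq:model} tends to $3\,\fp\int_{-2}^\infty(u+\alpha)|u-1|\sqrt{u+2}\,du$. The primitive of $(u+\alpha)(u-1)\sqrt{u+2}$ that vanishes at $-2$ has no constant term in its expansion at infinity. So $[-2,1]$ and $[1,\infty)$ contribute equally, and the limit is
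\[
6\int_{-2}^1(u+\alpha)(1-u)\sqrt{u+2}\,du=\frac{72\sqrt3}5\Big(\alpha-\frac57\Big).
\]
Along \eqref{eq:curve}, either $\mu<0$, or $\mu=0$ and $\delta=-3\alpha\neq-2$. Thus the second term of \eqref{eq:model} is continuous in $\alpha$ at $h=-2$. For $\alpha=\pm1/\sqrt2$ we obtain
\[
\Lambda(\alpha)=\frac{72\sqrt3}5\Big(\alpha-\frac57\Big)-\alpha\,\Phi_{-2}(3\alpha-2)-\Phi_{-1}(3\alpha-2),
\]
where
\[
\beta_{-2}=-\frac{3\sqrt\pi\,\Gamma(1/6)}{5\,\Gamma(2/3)}=-4.3715\ldots,\qquad
\beta_{-1}=\frac{18\sqrt\pi\,\Gamma(5/6)}{7\,\Gamma(1/3)}=1.9204\ldots
\]
With an error below $10^{-3}$ in each summand,
\[
\Lambda(1/\sqrt2)\approx-0.179+0.533-0.164,\qquad\Lambda(-1/\sqrt2)\approx-35.452+17.427+17.358 .
\]
So $\Lambda(1/\sqrt2)>0.18$ and $\Lambda(-1/\sqrt2)<-0.66$.
\end{proof}

\end{document}
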